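\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\pu}{\mathbf{P}^1}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Hilb}{\mathbf{Hilb}}
\newcommand{\Mor}[2]{\mathbf{Hom}_{#1}(\pu,#2)}

\title{\bf Smooth rational curves on homogeneous varieties:\\ a short uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This article is about the irreducibility and the non-emptiness of the Hilbert scheme of smooth rational curves on $X=G/P$, where $G$ is a connected semisimple complex group and $P\neq G$ is a parabolic subgroup. A class $\alpha\in A_1(X)$ is called \emph{positive} if $\alpha\cdot D\geq 0$ for every effective divisor $D$, and \emph{strictly positive} if $\alpha\cdot D>0$ whenever $D\neq0$. Irreducibility was established by J.F.~Thomsen [T] and by B.~Kim and R.~Pandharipande [KP]. N.~Perrin [P] proved it again and settled the question of existence. We give a new proof of his result.

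\begin{theorem}
{\rm (i)} If $\alpha$ is positive, the scheme of morphisms $\pu\to X$ of class $\alpha$ is non-empty, smooth and irreducible. The Hilbert scheme of smooth rational curves of class $\alpha$ is smooth, and irreducible when it is not empty.

{\rm (ii)} If $\alpha$ is strictly positive and $X$ is none of $\pu$, $\PP^2$, $\pu\times\pu$, then a general morphism of class $\alpha$ is an embedding. In particular $X$ contains a smooth rational curve of class $\alpha$.
\end{theorem}

The classes that are positive without being strictly positive are dealt with in Remark 3. The desingularization of Schubert varieties in the second part of [P] is a separate result, which we do not discuss.

For (i), a one-parameter subgroup deforms a general translate of any morphism into the complete flag variety of a Levi subgroup. Outside codimension $2$, that variety is a principal bundle under a unipotent group over an open subset of $(\pu)^r$. Irreducibility and non-emptiness thus both come from the case of $r$ rational functions. For (ii), let $f$ be a morphism of class $\alpha$. If $f^*T_X$ has at least three summands of positive degree, a classical dimension count deforms $f$ to an embedding. The key observation (Lemma 4) is that otherwise the image of $f$ is stable under a maximal torus, and so is already smooth.

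The proofs of [T] and [KP] pass through the boundary of the space of stable maps. Irreducibility can also be deduced, by a folklore argument, from the description of the components of the stack of $P$-bundles on $\pu$ (see [H] for this circle of ideas). None of these addresses (ii). The only earlier proof of (ii) known to me is that of [P]. It is an induction on the Dynkin diagram, which lifts nodal curves through affine bundles and $\pu$-bundles and has separate arguments for $SL_4$, $Sp_4$, $Sp_6$, $SO_7$, $G_2$ and the three-dimensional quadric. The proof below needs no reducible curve, no moduli of bundles, no induction on the rank and no classification of root systems. Its tools are the Bruhat decomposition and the deformation theory of a morphism.

Several ingredients come from earlier work. The open set $X^\circ$, and the idea of applying a flow to a general translate, are in [KP]; there the flow has isolated fixed points and breaks the curve. The projection to the flag variety of a Levi subgroup is in [P], where it is analysed as a tower of affine bundles. The $r$ rational functions are essentially the monopole coordinates of [FKMM], and are related to the description of rational curves by poles and principal parts in [Gr] and [BHMM]. The dimension count is that of [Ko, II.3.14], and the smoothness of torus-stable curves is well known [C]. Whatever we need of these ingredients is proved below. What is offered as new is Lemma 4 and the way these ideas are combined.

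\bigskip
\centerline{\bf RATIONAL CURVES ON $G/P$}
\bigskip

Put $n=\dim X$ and let $o\in X$ be the base point. Fix a maximal torus and a Borel subgroup $T\subset B\subset P$. The roots of $B$ are the positive ones, and $N$ is the unipotent radical of the opposite Borel subgroup. Let $\Sigma=\{\beta_1,\dots,\beta_r\}$ be the set of simple roots whose opposites are not roots of $P$. Write $s_i$ for the reflection in $\beta_i$ and $U_i\subset N$ for the root subgroup of $-\beta_i$. We use the following standard facts (see [Bo, Ch.~IV], and [FW] for the second).

\begin{enumerate}
\item[(a)] The group $N$ has finitely many orbits in $X$. The orbit $No$ is open, and is $T$-equivariantly isomorphic to the product of the root subgroups not contained in $P$. The orbits of codimension $1$ are the $Ns_io$. The $T$-fixed points are the translates of $o$ by the Weyl group.
\item[(b)] The Schubert lines $\ell_i=U_io\cup\{s_io\}\simeq\pu$ and the Schubert divisors $D_i=\overline{Ns_io}$ form dual bases of $A_1(X)$ and $\mathrm{Pic}(X)$.
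\item[(c)] A parabolic subgroup is connected. In any flag variety of $G$ it has finitely many orbits and at most one fixed point. Any two parabolic subgroups contain a common maximal torus.
\end{enumerate}

By (a), the set
$$X^\circ=N\ell_1\cup\dots\cup N\ell_r=No\cup Ns_1o\cup\dots\cup Ns_ro$$
is open, and its complement has codimension at least $2$. By (b) we may write $\alpha=\sum d_i[\ell_i]$ with $d_i=\alpha\cdot D_i$.

\begin{remark}
By homogeneity, an irreducible curve can be translated so as not to lie in a given divisor. Hence the class of a curve is positive, and the class of an effective divisor is a non-negative combination of the $D_i$. So $\alpha$ is positive if and only if all $d_i\geq0$, and strictly positive if and only if all $d_i>0$. For the same reason a flag variety of dimension $2$ is a rational surface without negative curves, that is, $\PP^2$ or $\pu\times\pu$. The hypothesis on $X$ in Theorem 1(ii) therefore just says that $n\geq3$.
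\end{remark}

\section{The scheme of morphisms and the Hilbert scheme}

Let $M=\Mor{\alpha}{X}$ be the scheme of morphisms $f$ with $f_*[\pu]=\alpha$, and $\Mor{\alpha}{X^\circ}$ the open subscheme of those with image in $X^\circ$. Let $\Hilb(\alpha,X)$ be the Hilbert scheme of smooth rational curves of class $\alpha$.

\begin{proposition}
The schemes $M$ and $\Hilb(\alpha,X)$ are smooth, and the tangent space of $M$ at $f$ is $H^0(\pu,f^*T_X)$.
\end{proposition}

\begin{proof}
The vector fields coming from the Lie algebra of $G$ generate $T_X$. Therefore $f^*T_X$, and the normal bundle of any smooth rational curve, are globally generated bundles on $\pu$. Their groups $H^1$ vanish, and these are the obstruction spaces of the two deformation problems [Ko, I.2.8 and II.1.7].
\end{proof}

The next statement is the simplest case of Kleiman's argument [Kl]; compare [P, Proposition 2].

\begin{proposition}
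Every connected component of $M$ meets $\Mor{\alpha}{X^\circ}$.
\end{proposition}

\begin{proof}
Let $f\in M$. For fixed $t\in\pu$, the elements $g$ with $gf(t)\notin X^\circ$ form a subset of codimension at least $2$ in $G$. So the set of pairs $(g,t)$ with this property has dimension less than $\dim G$, and there is a $g$ with $gf(\pu)\subset X^\circ$. As $G$ is connected, $f$ and $gf$ lie in the same component.
\end{proof}

The embeddings form an open subset of $M$ which maps onto $\Hilb(\alpha,X)$. Since $M$ is smooth, Theorem 1(i) will follow once $M$ is shown to be non-empty and connected. Theorem 1(ii) will then follow from the existence of a single embedding.

\section{Orbits and rational curves}

\subsection{The case of a Borel subgroup}

In this subsection $P=B$, so that $\Sigma$ consists of all the simple roots. Let $z_i:N\to\Ga$ be a homomorphism which is an isomorphism on $U_i$ and is trivial on the other root subgroups. Let $N'$ be the kernel of $z=(z_1,\dots,z_r):N\to\Ga^r$. Let $Y\subset(\pu)^r$ be the open set of points having at most one coordinate equal to $\infty$.

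\begin{lemma}
The map $No\to\A^r$, $uo\mapsto z(u)$, extends to a principal $N'$-bundle $\varphi=(\varphi_1,\dots,\varphi_r):X^\circ\to Y$. The divisor of poles of $\varphi_i$ is $D_i\cap X^\circ$.
\end{lemma}

\begin{proof}
We have $\ell_i=Q_i/B$, where $Q_i$ is the parabolic subgroup generated by $B$ and $U_i$. The group $N_i=\ker z_i$ is the unipotent radical of the parabolic subgroup opposite to $Q_i$, so multiplication $N_i\times Q_i\to G$ is an open immersion. Dividing by $B$ and using $N=N_iU_i$, we get an isomorphism of $N_i\times\ell_i$ onto the open set $N\ell_i$.

Identify $\ell_i$ with $\pu$ by means of $z_i$, so that $s_io=\infty$. For $u\in N_i$ and $y\in\ell_i$ put
$$\varphi(uy)=\bigl(z_1(u),\dots,z_{i-1}(u),\,y,\,z_{i+1}(u),\dots,z_r(u)\bigr).$$
This extends the given map to $N\ell_i$. It is the product of $N_i\to N_i/N'=\A^{r-1}$ with the identity of $\pu$. Hence it is a trivial $N'$-bundle over the open set $Y_i\subset Y$ where all coordinates but the $i$-th are finite, and $\varphi_i$ has a simple pole along $N_i\times\{\infty\}=Ns_io$. For $i\neq j$ we have $N\ell_i\cap N\ell_j=No$, which in both charts is the preimage of $Y_i\cap Y_j=\A^r$. So these bundles glue.
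\end{proof}

\begin{proposition}
If $P=B$ and all $d_i\geq0$, then $\Mor{\alpha}{X^\circ}$ is non-empty and connected.
\end{proposition}

\begin{proof}
Let $R$ be the variety of morphisms $\pu\to Y$ of multidegree $(d_1,\dots,d_r)$. It is open in $\prod_i\PP^{2d_i+1}$ and contains $t\mapsto((t-i)^{-d_i})_{1\leq i\leq r}$, so it is non-empty and irreducible. By Lemma 1, a morphism $f:\pu\to X^\circ$ has class $\alpha$ if and only if $\varphi\circ f\in R$.

Let $S$ be a non-empty affine open subset of $R$. As $H^1(S\times\pu,\oo)=0$, every principal $\Ga$-bundle on $S\times\pu$ is trivial. The same holds for $N'$-bundles, since $N'$ is a successive extension of copies of $\Ga$. Hence the evaluation map $S\times\pu\to Y$ lifts to a morphism $\sigma:S\times\pu\to X^\circ$. This proves non-emptiness.

Two lifts of the same $\psi\in S$ differ by a morphism $\pu\to N'$, which is constant because $N'$ is affine. The morphisms $f$ with $\varphi\circ f\in S$ are therefore exactly the $u\cdot\sigma(\psi,-)$ with $(u,\psi)\in N'\times S$, and they form a connected set. Since $R$ is quasi-projective, any two of its points lie in a common $S$.
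\end{proof}

\subsection{Contraction onto a complete flag variety}

Now $P$ is arbitrary. Let $L\supset T$ be the Levi subgroup of $G$ with set of simple roots $\Sigma$. (This set is complementary to that of the Levi subgroup of $P$.) No negative root of $L$ is a root of $P$, so $F=Lo=L/(L\cap B)$ is the complete flag variety of the derived group of $L$. Its Schubert lines are the same curves $\ell_1,\dots,\ell_r$. Thus the inclusion identifies $A_1(F)$ with $A_1(X)$, and $F^\circ=\bigcup_i(N\cap L)\ell_i$.

We have $N=V\cdot(N\cap L)$, where $V$ is the product of the negative root subgroups not contained in $L$. It follows that
$$X^\circ=V\cdot F^\circ.$$

\begin{lemma}
There is a morphism $h:\A^1\times X^\circ\to X$ such that $h(1,x)=x$ and $h(0,x)\in F^\circ$ for every $x\in X^\circ$.
\end{lemma}

\begin{proof}
Choose $\lambda:\Gm\to T$ with $\langle\beta,\lambda\rangle=0$ for $\beta\in\Sigma$ and $\langle\beta,\lambda\rangle<0$ for the other simple roots. Then $\lambda(s)$ commutes with $L$, and for $v\in V$ the element $\lambda(s)v\lambda(s)^{-1}$ tends to $1$ as $s\to0$.

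Embed $X$ equivariantly in the space $\PP(E)$ of lines of an irreducible representation, with $o$ spanned by a vector $e$ of highest weight $\chi$. Every weight $\mu$ of $E$ satisfies $\langle\mu,\lambda\rangle\geq\langle\chi,\lambda\rangle$. So the endomorphism $A(s)=s^{-\langle\chi,\lambda\rangle}\lambda(s)$ of $E$ is polynomial in $s$.

A point of $X^\circ$ can be written $vlo$ with $v\in V$, $l\in L$ and $lo\in F^\circ$. For $s\neq0$ we have
$$A(s)\,vle=\lambda(s)v\lambda(s)^{-1}\,le\neq0,$$
and letting $s\to0$ gives $A(0)\,vle=le\neq0$. Hence $h(s,x)=A(s)x$ is a morphism from $\A^1\times X^\circ$ to $\PP(E)$. It takes its values in $X$, and $h(0,vlo)=lo$.
\end{proof}

\noindent{\bf Application: proof of Theorem 1(i).}
By Proposition 3 applied to $F$, the subset $\Mor{\alpha}{F^\circ}$ of $M$ is non-empty and connected. By Proposition 2, each connected component of $M$ contains a morphism $f$ with image in $X^\circ$. The morphisms $t\mapsto h(s,f(t))$, for $s\in\A^1$, form a family which joins $f$ to a point of $\Mor{\alpha}{F^\circ}$. So $M$ is non-empty and connected. Being smooth, it is irreducible, and so is $\Hilb(\alpha,X)$ if it is not empty.\qed

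\subsection{Construction of embeddings}

For $f\in M$ write $f^*T_X\simeq\bigoplus_{j=1}^n\oo(a_j)$. All the $a_j$ are non-negative; let $k(f)$ be the number of those that are not zero. Since $k(f)=n-h^0(f^*\Omega_X)$, the condition $k(f)\geq m$ is open in $M$.

\begin{lemma}
If $k(f)\geq2$ for some $f\in M$, then $M$ contains an unramified morphism. If $k(f)\geq3$ for some $f\in M$, then $M$ contains an embedding.
\end{lemma}

\begin{proof}
The subschemes $\xi\subset\pu$ of length $2$ are parametrized by $\PP^2$, and the non-reduced ones by a conic. Say that $f$ contracts $\xi$ if $f|_\xi$ factors through a reduced point; this is a closed condition on $(f,\xi)$. A morphism is an embedding if it contracts no $\xi$, and is unramified if it contracts no non-reduced $\xi$.

Suppose that the open set $M'\subset M$ where $k\geq m$ is not empty, and fix $\xi$. The variety $\mathbf{Hom}(\xi,X)$ is $X\times X$ or the total space of $T_X$, and the constant maps form a subvariety of dimension $n$. The differential at $f$ of the restriction map $M'\to\mathbf{Hom}(\xi,X)$ is
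$$H^0(\pu,f^*T_X)\longrightarrow H^0(\xi,f^*T_X|_\xi).$$
Its rank is $n+k(f)$, because $\oo(a_j)$ contributes $1$ if $a_j=0$ and $2$ if $a_j>0$. So the fibres of the restriction map have dimension at most $\dim M'-n-m$, and the morphisms in $M'$ which contract $\xi$ form a set of dimension at most $\dim M'-m$. These sets cannot cover $M'$ when $\xi$ moves in a family of dimension less than $m$. Take $m=2$ and $m=3$.
\end{proof}

\begin{lemma}
Suppose that $n\geq3$ and that $\alpha$ is strictly positive. Let $f\in M$ be such that $k(f)\leq2$. Then $k(f)=2$, and the curve $C=f(\pu)$ is stable under a maximal torus of $G$ and is smooth.
\end{lemma}

\begin{proof}
For $x\in C$, let $P_x$ be the stabilizer of $x$ in $G$ and put
$$Z_x=\overline{P_x\cdot C}.$$
This is an irreducible $P_x$-stable variety containing $C$.

\smallskip
\emph{We have $\dim Z_x\leq k(f)$.} The set $P_x\cdot C$ is a finite union of orbits $P_xy$ with $y\in C$. Write $x=f(a)$ and $y=f(b)$. The vector fields coming from the Lie algebra of $P_x$ give sections of $f^*T_X$ vanishing at $a$. Their components in the trivial summands are constant, hence zero, so their values at $b$ span a space of dimension at most $k(f)$. This space is the tangent space of $P_xy$ at $y$.

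\smallskip
\emph{The $Z_x$ are not all equal.} Suppose that they all equal $Z$, and let $Q$ be the stabilizer of $Z$ in $G$. It contains $P_x$ for every $x\in C$, and $Q\neq G$ because $\dim Z\leq2<n$. Choose $x_0\in C$ and consider the projection $\pi:X=G/P_{x_0}\to G/Q$. For $x\in C$, the group $P_x$ fixes both $\pi(x)$ and the base point of $G/Q$, so these two points coincide by (c). Thus $\pi$ contracts $C$. The pull-back of a hyperplane section of $G/Q$ is then a non-zero effective divisor of degree $0$ on $\alpha$, which contradicts strict positivity.

\smallskip
\emph{The curve $C$ is stable under a maximal torus.} Choose $x,y\in C$ with $Z_x\neq Z_y$. They are not both equal to $C$, so one of them is a surface and $k(f)=2$. As they are distinct and irreducible of dimension at most $2$, their intersection has dimension $1$, and $C$ is one of its components. By (c), $P_x\cap P_y$ contains a maximal torus. This torus preserves $Z_x\cap Z_y$ and is connected, so it preserves $C$.

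\smallskip
\emph{The curve $C$ is smooth.} A singular point of $C$ would be fixed by the torus. After a translation we may assume that the torus is $T$ and that the point is $o$. By (a), $No$ is an affine space on which $T$ acts diagonally, through distinct negative roots. No two of these are proportional, so a point with two non-zero coordinates has an orbit of dimension at least $2$. The irreducible $T$-stable curve $C\cap No$ is therefore a coordinate axis, which is smooth at $o$.
\end{proof}

\noindent{\bf Proof of Theorem 1(ii).}
We have $n\geq3$ by Remark 1, and $M$ is non-empty and irreducible by (i). If $k(f)\geq3$ for some $f\in M$, Lemma 3 gives an embedding. Otherwise Lemma 4 shows that every $f\in M$ has $k(f)=2$ and has a smooth image, necessarily isomorphic to $\pu$. By Lemma 3 one of these morphisms is unramified. An unramified morphism from $\pu$ to $\pu$ is an isomorphism, so we have an embedding in this case too.\qed

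\begin{remark}
The second case does occur. The tangent bundle of the three-dimensional quadric restricts to $\oo(2)\oplus\oo(1)\oplus\oo$ on every line. In particular a strictly positive class need not contain a very free curve, so (ii) is not a special case of the usual embedding theorem for very free curves.
\end{remark}

\begin{remark}
Let $\alpha\neq0$ be any positive class, and let $Q$ be the parabolic subgroup generated by $P$ and the $U_i$ with $d_i>0$. The image of $\alpha$ in $A_1(G/Q)$ is zero, so every irreducible curve of class $\alpha$ lies in a translate of $X_\alpha=Q/P$. This is a flag variety whose Schubert lines are the $\ell_i$ with $d_i>0$, and $\alpha$ is strictly positive on it. Theorem 1 and the genus formula on $\PP^2$ and $\pu\times\pu$ show that $\Hilb(\alpha,X)$ is empty in exactly three cases:
\begin{itemize}
\item $X_\alpha=\pu$ and $\alpha$ has degree at least $2$;
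\item $X_\alpha=\PP^2$ and $\alpha$ has degree at least $3$;
\item $X_\alpha=\pu\times\pu$ and both degrees of $\alpha$ are at least $2$.
\end{itemize}
\end{remark}

\section*{References}

\begin{list}{}{\leftmargin=2em \itemindent=-2em \itemsep=2pt}

\item {[Bo]} Borel A.: Linear algebraic groups, second edition, Graduate Texts in Mathematics 126, Springer (1991).

\item {[BHMM]} Boyer C.P., Hurtubise J.C., Mann B.M., Milgram R.J.: The topology of the space of rational maps into generalized flag manifolds, Acta Math. 173 (1994).

\item {[C]} Carrell J.B.: The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties, Proc. Sympos. Pure Math. 56 (1994).

\item {[FKMM]} Finkelberg M., Kuznetsov A., Markarian N., Mirkovi\'c I.: A note on the symplectic structure on the space of $G$-monopoles, Comm. Math. Phys. 201 (1999), arXiv:math/9803124.

\item {[FW]} Fulton W., Woodward C.: On the quantum product of Schubert classes, J. Algebraic Geom. 13 (2004).

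\item {[Gr]} Gravesen J.: On the topology of spaces of holomorphic maps, Acta Math. 162 (1989).

\item {[H]} Holla Y.I.: Parabolic reductions of principal bundles, arXiv:math/0204219.

\item {[KP]} Kim B., Pandharipande R.: The connectedness of the moduli space of maps to homogeneous spaces, arXiv:math/0003168.

\item {[Kl]} Kleiman S.L.: The transversality of a general translate, Compositio Math. 28 (1974).

\item {[Ko]} Koll\'ar J.: Rational curves on algebraic varieties, Ergebnisse der Mathematik 32, Springer (1996).

\item {[P]} Perrin N.: Courbes rationnelles sur les vari\'et\'es homog\`enes et une d\'esingularisation plus fine des vari\'et\'es de Schubert, arXiv:math/0003199. Our citations and comparisons refer to this text. See also: Courbes rationnelles sur les vari\'et\'es homog\`enes, Ann. Inst. Fourier 52 (2002), 105--132.

\item {[T]} Thomsen J.F.: Irreducibility of $\overline{M}_{0,n}(G/P,\beta)$, Internat. J. Math. 9 (1998).

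\end{list}

\end{document}
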